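\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\tdef}[1]{\emph{#1}}
\newcommand{\horiz}{\begin{center}\rule{0.3\textwidth}{0.5pt}\end{center}}
\newcommand{\fv}{\operatorname{fv}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\QQ}{\mathbb{Q}}

\title{Loopless planar maps and redexes in planar linear $\lambda$-terms of connectivity three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fang (2022) proved a conjecture of Zeilberger and Reed by a bijection between 3-connected planar linear normal $\lambda$-terms and bipartite planar maps. We remove the hypothesis of normality. We construct a direct bijection between all 3-connected planar linear $\lambda$-terms and loopless planar maps, under which the normal terms correspond exactly to the bipartite maps. We also prove a product formula for the number of these terms with any given number of $\beta$-redexes, of which the conjecture is the case without redex. A second product formula holds for the other convention of planarity, where normal terms are equinumerous with non-separable planar maps. Finally, we count 4-connected terms, normal or not, by an explicit algebraic generating function.
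\end{abstract}

\horiz

Several fragments of the linear $\lambda$-calculus are counted by families of maps. Closed linear terms correspond to rooted cubic maps, by work of Bodini, Gardy and Jacquot \cite{BGJ} revisited by Zeilberger \cite{Zei}. Zeilberger and Giorgetti \cite{ZG} showed that the terms that are planar and normal correspond to rooted planar maps. Parameters and asymptotics of linear terms without the planarity condition are studied in \cite{BSZ, Bod}.

Zeilberger and Reed \cite{ZR} proposed to sort planar terms by the edge-connectivity of their diagrams, and conjectured that the 3-connected normal ones are counted by bipartite planar maps. Starting from a characterization found by Grygiel and Yu \cite{GY}, Fang proved this conjecture.

\begin{thm}[Fang \cite{Fang}] \label{thm:fang}
  For $n \geq 0$, the 3-connected planar linear normal $\lambda$-terms with $n+2$ variables are in bijection with the bipartite planar maps with $n$ edges.
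\end{thm}

By a formula of Tutte \cite{Tut63}, the common cardinality for $n \geq 1$ is
\begin{equation} \label{eq:tutte}
  \frac{3 \cdot 2^{n-1}\,(2n)!}{n!\,(n+2)!}.
\end{equation}
Normal terms form an exponentially small part of the 3-connected planar terms. Our first result strengthens Theorem~\ref{thm:fang} to a statement about all of them.

\begin{thm} \label{thm:bij}
  For $n \geq 0$, there is a direct bijection between 3-connected planar linear $\lambda$-terms with $n+2$ variables and loopless planar maps with $n$ edges, such that a term is normal if and only if its map is bipartite.
\end{thm}

It was known that the two larger families have the same cardinality. The terms are counted by simple triangulations, or equivalently by Tamari intervals \cite{ZR}, and bijections between simple triangulations and loopless or bridgeless maps appear in \cite{Wor, Fusy, FangTri}. The point of Theorem~\ref{thm:bij} is that one construction treats all terms and turns normality into bipartiteness. Its proof does not use Theorem~\ref{thm:fang}.

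Our second result extends \eqref{eq:tutte} to any number of redexes. There are two conventions of planarity, called RL and LR in \cite{ZG}. The one used so far is RL. It is pointed out in \cite{Fang} that the choice matters for 3-connected terms, and only RL is treated there. We treat both.

\begin{thm} \label{thm:count}
  Let $n \geq 1$ and $k \geq 0$.
  \begin{enumerate}[label=(\alph*)]
  \item The number of 3-connected planar linear $\lambda$-terms with $n+2$ variables and exactly $k$ redexes is
    \[
      \frac{3 \cdot 2^{n-2k}\,(2n-1)!}{k!\,(n-2k-1)!\,(n+k+2)!}
    \]
    if $2k \leq n-1$, and is zero otherwise.
  \item For LR-planar terms, the corresponding number is
    \[
      \frac{2}{n(n+1)} \binom{n+1}{k} \binom{3n}{n-1-k}.
    \]
  \end{enumerate}
\end{thm}

For $k=0$, part (a) is \eqref{eq:tutte}, and part (b) is the number of non-separable planar maps with $n+1$ edges \cite{Tut63}. The numbers in (b) were found by Bostan, Chyzak and Pilaud \cite{BCP} for a statistic on Tamari intervals. The number \eqref{eq:tutte} also counts a family of Tamari intervals, and \cite{FFN} treats both facts bijectively. We are not aware of an earlier occurrence of the formula in (a) for general $k$.

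Our third result concerns the next level of connectivity. A term is 4-connected when the only 3-edge cuts of its cubic map are those around a vertex.

\begin{thm} \label{thm:four}
  Let $W(z,q)$ be the series in which the coefficient of $z^n q^k$, for $n \geq 1$, counts 4-connected planar linear $\lambda$-terms with $n+2$ variables and $k$ redexes. Define
  \[
    \nu = \frac{q\eta + (1-q)\big((1-z)\xi + z\eta\big)}{1 - (1-q)z(1+z\eta)},
    \qquad
    G(\xi,\eta) = \frac{(1+z\nu)\,\eta - \dfrac{\xi(\eta-\xi)}{1+z\xi}}{\xi + z\nu(1+z\nu)}.
  \]
  The system $\partial_\xi G = \partial_\eta G = 0$ has a unique solution with $\xi, \eta \in 1 + z\QQ[q][[z]]$, and at this solution $W = z\,G(\xi,\eta)$. In particular, $W(z,q)$ is algebraic, and so is the series $W(z,0)$ of 4-connected planar linear normal terms.
\end{thm}

Forgetting redexes, that is, setting $q=1$, gives the count of triangulations without separating triangle, due to Tutte \cite{Tut62}. To our knowledge the normal terms had not been counted. The proofs of Theorems~\ref{thm:count} and~\ref{thm:four} go through generating functions and are not bijective.

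Section~\ref{sec:prelim} fixes the definitions. In Section~\ref{sec:chara}, we describe the faces of a diagram and deduce a characterization of 3-connected terms. Section~\ref{sec:bij} contains a decomposition of loopless maps and the bijection. Redexes are counted in Section~\ref{sec:enum}, where we also obtain their limit law. Section~\ref{sec:four} deals with 4-connected terms.

\section{Preliminaries} \label{sec:prelim}

We need terms with free variables. A \tdef{planar term} and its ordered list of free variables are defined together:
\begin{itemize}
\item a variable $x$ is a planar term, with list $(x)$;
\item if $F$ and $A$ are planar terms with no variable in common, then the \tdef{application} $F\,A$ is a planar term, whose list is that of the \tdef{function} $F$ followed by that of the \tdef{argument} $A$;
\item if the list of a planar term $U$ ends with $x$, then the \tdef{abstraction} $\lambda x.U$ is a planar term, whose list is that of its \tdef{body} $U$ without $x$.
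\end{itemize}
Terms are taken up to renaming of variables. Each variable occurs exactly once, and we identify it with its occurrence. A term is \tdef{closed} if its list is empty. The planar linear $\lambda$-terms of the introduction are the closed planar terms. The \tdef{LR-planar} terms are their mirror images, obtained by exchanging the function and the argument of every application.

We write $\fv(s)$ for the number of free variables of $s$, and $\lambda^a s$ for the term obtained by abstracting its last $a$ free variables. The \tdef{head} of $s$ is its leftmost variable. A \tdef{redex} is an application whose function is an abstraction, and a term is \tdef{normal} if it contains no redex. A \tdef{block} is a maximal chain of consecutive abstractions. It is \tdef{active} if it starts the function of an application, and \tdef{passive} otherwise. Thus redexes correspond to active blocks.

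A \tdef{planar map} is a connected graph embedded in the sphere, up to orientation-preserving homeomorphism. Multiple edges are allowed, and our maps are rooted at a corner. We describe a map by the counter-clockwise cyclic word of half-edges around each vertex. At the root vertex we read this word starting from the root corner, and call it the \tdef{root word}. The \tdef{empty map} has one vertex and no edge. A \tdef{simple triangulation} is a planar map without loops or multiple edges whose faces all have degree three. We use the classical fact that the minimal edge cuts of a planar map correspond to the cycles of its dual.

Let $t$ be a closed planar term with at least two variables. Its \tdef{diagram} $\Diag(t)$ has a vertex for each application and each abstraction, and an edge for each proper sub-term $s$. This edge joins the parent of $s$ to the top node of $s$, or to the abstraction binding $s$ when $s$ is a variable. The counter-clockwise order of edges is (parent, function, argument) at an application, and (parent, body, variable) at an abstraction. The root has no parent edge.

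As in \cite{Fang}, the term $t$ is \tdef{3-connected} if $\Diag(t)$ stays connected after removing at most two edges, unless these are the two edges at the root. Taking the mirror image does not change the underlying graph, so the same definition serves for LR-planar terms.

\section{Characterization of 3-connected planar $\lambda$-terms} \label{sec:chara}

The edge of a closed proper sub-term is a bridge. So let $t$ be a closed planar term with $m \geq 2$ variables and no closed proper sub-term. It is necessarily an abstraction, say of the variable $x_0$.

For a proper sub-term $s$, let $R(s)$ be its last free variable. With a new symbol $\star$, define $L(s)$ from the top down by
\[
  L(t) = \star, \qquad L(U) = L(\lambda x.U), \qquad L(F) = L(F\,A), \qquad L(A) = R(F).
\]
Note that $L(s)$ is either $\star$ or a variable lying strictly to the left of $s$.

\begin{lem} \label{lem:faces}
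  The diagram of $t$ is a planar map. Its faces can be labeled bijectively by $\star$ and the variables of $t$ in such a way that the edge of $s$ separates the faces $L(s)$ and $R(s)$.
\end{lem}
\begin{proof}
  An induction on $s$ shows that, if a proper sub-term $s$ has list $(y_1, \ldots, y_j)$, then
  \begin{equation} \label{eq:L}
    L(y_1) = L(s), \qquad L(y_i) = y_{i-1} \quad (2 \leq i \leq j).
  \end{equation}
  Direct the edge of $s$ towards the parent of $s$, and write $L(s)$ on its left and $R(s)$ on its right. The two labels at each corner agree. At an application $s = F\,A$, this says
  \[
    L(s) = L(F), \qquad R(F) = L(A), \qquad R(A) = R(s).
  \]
  At an abstraction $s = \lambda x.U$ other than the root, it says
  \[
    L(s) = L(U), \qquad R(U) = R(x), \qquad L(x) = R(s),
  \]
  where the last equality is \eqref{eq:L} for $U$. Similarly, the two corners of the root get the labels $\star$ and $x_0$. Hence each face carries a single label. All $m+1$ labels occur, so there are at least $m+1$ faces. There are $2m-1$ vertices and $3m-2$ edges, so Euler's formula forces genus zero and exactly $m+1$ faces.
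\end{proof}

By duality, $\Diag(t)$ has no bridge, and two of its edges disconnect it exactly when their sub-terms have the same pair $(L,R)$.

\begin{defn} \label{defn:tight}
  A planar term is \tdef{tight} if it is a variable, or if it is $\lambda^a(F\,A)$ with $F$ and $A$ tight and $0 \leq a < \fv(A)$. The \tdef{closure} of a planar term $s$ with list $(x_1, \ldots, x_j)$ is
  \[
    \overline{s} = \lambda x_0. \lambda x_1 \ldots \lambda x_j.\, x_0\, s.
  \]
\end{defn}

The following facts are immediate by induction. Sub-terms of tight terms are tight. The head of a tight term is its first free variable. A tight term that is not a variable has at least two free variables. A planar term is tight if and only if each of its blocks has the form $\lambda^a(F\,A)$ with $a < \fv(A)$. Finally, if $s$ has $n$ applications, then $\overline{s}$ has $n+2$ variables and the same redexes as $s$.

For normal terms, the next statement is the characterization of Grygiel and Yu \cite{GY}, proved in \cite{Fang}. An inductive description without normality was announced in the talks \cite{ZR}. We include a short proof based on Lemma~\ref{lem:faces}.

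\begin{prop} \label{prop:chara}
  A closed planar term with at least two variables is 3-connected if and only if it is the closure of a tight term.
\end{prop}
\begin{proof}
  Let $t$ be 3-connected. It has no closed proper sub-term, hence no sub-term $\lambda x.x$, so every block has the form $\lambda^a(F\,A)$. Put $j = \fv(A)$ and suppose that $a \geq j$. Then $\lambda^j(F\,A)$ and $F$ have the same non-empty list, so they are proper sub-terms with the same pair $(L,R)$. Their edges must be the two edges at the root. This means that $F = x_0$ and that the block is the initial block of $t$. The initial block does satisfy $a \geq j$, as $t$ is closed. Therefore $t = \overline{s}$ for some $s$, and all blocks of $s$ satisfy $a < j$.

  Conversely, let $t = \overline{s}$ with $s$ tight. No proper sub-term is closed. Suppose that two distinct proper sub-terms $s_1, s_2$ have the same pair $(L,R)$. They share a variable, so we may assume that $s_2$ lies inside $s_1$. Consider the path from $s_1$ down to $s_2$. It never enters an argument, since otherwise $L(s_2)$ would be a variable of $s_1$. It does not consist only of abstractions, since otherwise $R(s_2)$ would be bound in $s_1$. Hence $s_1 = \lambda^b(F\,A)$ with $s_2$ inside $F$. As $R(s_1)$ lies in $F$, we have $b \geq \fv(A)$. Thus $s_1$ is not tight, and is not a sub-term of $s$. The only remaining possibility is that $s_2 = x_0$ and $s_1$ is the body of $t$. These give the two edges at the root.
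\end{proof}

Unfolding Definition~\ref{defn:tight} along functions, we see that a tight term $s$ is built from its head $x$ by a unique sequence of steps
\[
  F \longmapsto \lambda^{a_i}(F\,A_i), \qquad i = 1, \ldots, \ell.
\]
The only constraints are that $A_i$ is tight and $0 \leq a_i < \fv(A_i)$. Step $i$ binds only variables of $A_i$. If $\ell \geq 1$, let $(A,a) = (A_1,a_1)$, and let $s'$ be the term built from $x$ by the steps $2, \ldots, \ell$. We call $(A,a,s')$ the \tdef{head decomposition} of $s$. This description gives the following.

\begin{lem} \label{lem:head}
  The head decomposition is a bijection from tight terms that are not variables to triples $(A,a,s')$ with $A, s'$ tight and $0 \leq a < \fv(A)$. If the lists of $A$ and $s'$ are $(e, b_1, \ldots, b_d)$ and $(x, c_1, \ldots, c_m)$, then the list of $s$ is
  \[
    (x, e, b_1, \ldots, b_{d-a}, c_1, \ldots, c_m).
  \]
  The blocks of $s$ are those of $A$ and $s'$, which remain active or passive as they were, and one more block if $a \geq 1$. This block binds $b_{d-a+1}, \ldots, b_d$. It is passive if $s'$ is a variable. Otherwise it is active, and is applied to an argument with head $c_1$. \qed
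\end{lem}

\section{Bijection from tight terms to loopless planar maps} \label{sec:bij}

We first define the bijection directly. We then show that it carries the head decomposition to a decomposition of loopless maps.

\begin{defn} \label{defn:phi}
  Let $s$ be a tight term with list $(x_1, \ldots, x_j)$. Each variable $y$ of $s$ other than the head $x_1$ gives an edge of $\Phi(s)$, with half-edges $y^-$ and $y^+$.

  For such a variable, let $A_y$ be the largest sub-term with head $y$. It is the argument of an application. If the function of this application starts with a block $\lambda y_1 \ldots \lambda y_a$, put $\beta(y) = y_1^- \cdots y_a^-$. Otherwise let $\beta(y)$ be the empty word. Taking the variables from left to right, define the words
  \[
    w(y) = w(y'_1) \cdots w(y'_r)\; y^+\, \beta(y),
  \]
  where $y'_1, \ldots, y'_r$ are the variables $y' \neq y$ such that $y$ is the last free variable of $A_{y'}$, listed from right to left. The vertices of $\Phi(s)$ are:
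  \begin{itemize}
  \item the root vertex, with root word $x_2^- \cdots x_j^-$;
  \item a vertex $y_1^- \cdots y_a^-$ for each passive block $\lambda y_1 \ldots \lambda y_a$;
  \item a vertex $w(y)$ for each variable $y$ with $A_y = y$.
  \end{itemize}
\end{defn}

For example, the normal term $x\,(\lambda d.\, b\,(c\,d))$ gives the vertices $b^-c^-$, $d^-$ and $b^+c^+d^+$. This is a double edge with a pendant edge, which is bipartite. The smallest tight term with a redex is $(\lambda c.\, x\,(b\,c))\,d$. It gives the vertices $b^-d^-$, $b^+c^+$ and $d^+c^-$, which form a triangle.

\begin{defn} \label{defn:gamma}
  Let $B$ and $C$ be loopless planar maps, possibly empty, with root words $b_1^- \cdots b_d^-$ and $c_1^- \cdots c_m^-$. We write $b_i^+$ and $c_i^+$ for the opposite half-edges. For $0 \leq a \leq d$, the map $\Gamma(B,a,C)$ is built in three steps.
  \begin{enumerate}
  \item Add an edge $e$ in the root corner of $B$, so that the root word becomes $e^- b_1^- \cdots b_d^-$. If $B$ is empty, then $e$ leads to a new vertex. Otherwise $e$ is drawn alongside $b_d$, with $e^+$ immediately before $b_d^+$.
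  \item Glue $C$ by its root vertex into the root corner. The root word becomes
    \[
      e^- b_1^- \cdots b_d^-\, c_1^- \cdots c_m^-.
    \]
  \item If $a \geq 1$, detach the factor $b_{d-a+1}^- \cdots b_d^-$ from the root vertex. If $C$ is empty, this factor forms a new vertex. Otherwise, slide it along the edge $c_1$ and attach it immediately after $c_1^+$.
  \end{enumerate}
\end{defn}

Each step preserves planarity. The result is connected, since the moved half-edges remain linked to the root vertex through $b_d$ and $e$. It has no loop, since each moved edge still has exactly one end at a non-root vertex of $B$.

\begin{prop} \label{prop:gamma}
  Every non-empty loopless planar map $M$ is $\Gamma(B,a,C)$ for a unique triple $(B,a,C)$. Moreover, $M$ is bipartite if and only if $B$ and $C$ are bipartite and either $a = 0$ or $C$ is empty.
\end{prop}
\begin{proof}
  Let $r$ be the root vertex of $M$, let $e$ be the first edge of the root word, and let $v$ be its other end. Let $f$ be the edge following $e$ around $v$, and let $r'$ be the other end of $f$. The root corner, the corner of $v$ after $e$, and the corner of $r'$ after $f$ follow each other along one face, which we take as the outer face. Exactly one of four cases occurs.
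  \begin{enumerate}[label=(\roman*)]
  \item \textbf{$f = e$.} Then $v$ is a leaf. Take $B$ empty and $a = 0$, and obtain $C$ by deleting $e$ and $v$.

  \item \textbf{$f \neq e$ and $r' = r$.} The edges $e, f$ form a cycle, and no edge leaves $v$ outside this cycle. The part outside the cycle is therefore attached only at $r$, by the half-edges that come after $f$ in the root word. Take this part as $C$, take the rest without $e$ as $B$, and put $a = 0$.

  \item \textbf{$r' \neq r$, and $r'$ is not adjacent to $r$.} Merge $r$ and $r'$ through the outer face. The new root word is that of $M$, followed by the word of $r'$ read so as to end with $f$. No loop appears, and $e, f$ now bound a face of degree two. Delete $e$ to obtain $B$. Take $C$ empty, and let $a$ be the degree of $r'$.

  \item \textbf{$r'$ is adjacent to $r$.} Let $c$ be the first edge in the root word that leads to $r'$. The edges $e, f, c$ form a triangle, and no edge leaves $v$ outside it. Let $C$ consist of $c$ and everything outside the triangle. It is connected and meets the rest of $M$ only at $r$ and $r'$. Its root word is the suffix of that of $M$ starting at $c$. Let $a \geq 1$ be the number of half-edges around $r'$ after $c$, up to and including $f$. To obtain $B$, remove the outside of the triangle, contract $c$ and delete $e$. By the choice of $c$, no edge inside the triangle joins $r$ to $r'$, so $B$ is loopless.
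  \end{enumerate}
  In each case, Definition~\ref{defn:gamma} undoes these operations, so $M = \Gamma(B,a,C)$.

  For uniqueness, start from any map $\Gamma(B,a,C)$. If $B$ is empty, it falls in case (i). Otherwise $f = b_d$, and it falls in case (ii) if $a = 0$, in case (iii) if $a \geq 1$ and $C$ is empty, and in case (iv) if $a \geq 1$ and $C$ is not empty. In the last case $c = c_1$, because $e, b_1, \ldots, b_{d-a}$ all lead to non-root vertices of $B$. The procedure above thus always returns $(B,a,C)$.

  In case (iv), $M$ contains a triangle. In cases (i) and (ii), it is clearly bipartite exactly when $B$ and $C$ are. In case (iii), the vertices $r$ and $r'$ have the common neighbor $v$, so they have the same color in any proper 2-coloring. Hence $M$ is bipartite exactly when $B$ is.
\end{proof}

\begin{prop} \label{prop:commute}
  If $s$ is a variable, then $\Phi(s)$ is the empty map. If $s$ has head decomposition $(A,a,s')$, then
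  \[
    \Phi(s) = \Gamma\big(\Phi(A), a, \Phi(s')\big).
  \]
  In particular, $\Phi(s)$ is always a loopless planar map.
\end{prop}
\begin{proof}
  The first claim is clear. For the second we use induction, with the notation of Lemma~\ref{lem:head}. The maps $\Phi(A)$ and $\Phi(s')$ have root words $b_1^- \cdots b_d^-$ and $c_1^- \cdots c_m^-$. The edges of $\Phi(s)$ are theirs together with $e$. Its root word is $e^- b_1^- \cdots b_{d-a}^- c_1^- \cdots c_m^-$, as required.

  For $y \neq e$, the sub-term $A_y$ is the same in $s$ as in $A$ or $s'$. The other vertices therefore undergo only two changes.

  The first is the insertion of $e^+$. We have $A_e = A$, and $w(e) = e^+$ because only the head lies to the left of $e$. If $A$ is a variable, then $e^+$ forms a new vertex. Otherwise the last free variable of $A_e$ is $b_d$. As $e$ is the leftmost variable after the head, $e^+$ is inserted immediately before $b_d^+$. This is step 1 of Definition~\ref{defn:gamma}.

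  The second comes from the new block, when $a \geq 1$. If $s'$ is a variable, the block is passive and gives the new vertex $b_{d-a+1}^- \cdots b_d^-$. Otherwise this word is $\beta(c_1)$, which was empty in $s'$, and it is inserted immediately after $c_1^+$. This is step 3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bij}]
  The root vertex of $\Phi(A)$ has degree $\fv(A) - 1$, so the ranges of $a$ in Lemma~\ref{lem:head} and Definition~\ref{defn:gamma} agree. By induction on $n$, Propositions~\ref{prop:gamma} and~\ref{prop:commute} show that $\Phi$ is a bijection from tight terms with $n$ applications to loopless planar maps with $n$ edges.

  By Lemma~\ref{lem:head}, $s$ is normal if and only if $A$ and $s'$ are normal and either $a = 0$ or $s'$ is a variable. This matches the condition in Proposition~\ref{prop:gamma}, so by induction $s$ is normal if and only if $\Phi(s)$ is bipartite. By Proposition~\ref{prop:chara}, the bijection we want is $\overline{s} \mapsto \Phi(s)$.
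\end{proof}

\begin{rmk}
  Several statistics can be read from Definition~\ref{defn:phi}. The initial block of $\overline{s}$ has length two more than the root degree of $\Phi(s)$. When $s$ is normal, one color class of $\Phi(s)$ consists of the root vertex and the blocks of $s$, a block of length $a$ giving a vertex of degree $a$. The other class consists of the variables of $s$ that are arguments in $s$. The bijection of \cite{Fang} sends blocks to faces instead, so it differs from the restriction of ours.
\end{rmk}

\section{Refined enumeration by redexes} \label{sec:enum}

Let $J(u)$ be the generating function of tight terms $s$, where $z$ marks applications, $p$ marks passive blocks, $q$ marks active blocks, and $u$ marks $\fv(s)-1$. Put $J_1 = J(1)$. Separating the cases $a = 0$ and $a \geq 1$ in Lemma~\ref{lem:head}, we get
\begin{equation} \label{eq:J}
  J(u) = 1 + zu\,J(u)^2 + zu\,\big(p + q(J(u)-1)\big)\,\frac{J(u) - J_1}{u-1}.
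\end{equation}
We solve this equation by the method of Bousquet-M\'elou and Jehanne \cite{BMJ}.

\begin{prop} \label{prop:param}
  Let $h \in \QQ[p,q][[z]]$ be the unique series without constant term such that
  \[
    h = z\,(1+2h+qh^2)^2\,\frac{1+ph}{1+h}.
  \]
  Then
  \[
    J_1 = 1 - ph^2 + \frac{h(1+ph)(1-qh^2)}{1+h}.
  \]
\end{prop}
\begin{proof}
  Equation \eqref{eq:J} reads $Q(u,J(u)) = 0$, where
  \[
    Q(u,g) = (1-u^{-1})(g-1) - z(u-1)g^2 - z\big(p+q(g-1)\big)(g-J_1).
  \]
  The condition $\partial_g Q(u,J(u)) = 0$ is the fixed-point equation
  \[
    u = 1 + zu\Big(2(u-1)J(u) + p + q\big(2J(u)-1-J_1\big)\Big).
  \]
  It has a power series solution $u_0 = 1 + pz + O(z^2)$. Put $g = J(u_0)$. Differentiating $Q(u,J(u)) = 0$ shows that $Q$, $\partial_g Q$ and $\partial_u Q$ all vanish at $(u_0,g)$.

  Working in $\QQ(p,q)[[z]]$, set
  \[
    \kappa = p + q(g-1), \qquad h = \frac{(u_0-1)g}{\kappa}, \qquad Y = u_0 g, \qquad \phi = 1+2h+qh^2.
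  \]
  We will see that this $h$ is the series in the statement. The equation $\partial_u Q = 0$ gives $g - 1 = zY^2$. Then $Q = 0$ becomes $(u_0-1)^2g^2 = \kappa(g-J_1)$, that is,
  \[
    J_1 = g - \kappa h^2.
  \]
  Next, $\partial_g Q = 0$ becomes $(1-u_0^{-1})(1-2zY) = z\kappa(1+qh^2)$. Since $1-u_0^{-1} = \kappa h/Y$, this says that $h = zY\phi$. It follows that $g - 1 = Yh/\phi$. Substituting this in
  \[
    Y = g + \kappa h = 1 + ph + (g-1)(1+qh),
  \]
  we find
  \[
    Y = \phi\,\frac{1+ph}{1+h}, \qquad g - 1 = h\,\frac{1+ph}{1+h}.
  \]
  The relations $h = zY\phi$ and $J_1 = g - \kappa h^2$ are now the two claimed equations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
  For (a), Proposition~\ref{prop:chara} shows that we need $[z^nq^k]J_1$ at $p = 1$. In this case
  \[
    h = z(1+2h+qh^2)^2, \qquad J_1 = 1 + h - h^2 - qh^3.
  \]
  Lagrange inversion gives
  \[
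    n\,[z^nq^k]J_1 = [h^{n-1}q^k]\,(1-2h-3qh^2)(1+2h+qh^2)^{2n}.
  \]
  Put $m = n-1-2k$. The right-hand side vanishes if $m < 0$. Otherwise, by the multinomial theorem, it equals
  \[
    \frac{2^m\,(2n)!}{m!\,k!\,(n+k+2)!}\,\big((n+k+2) - m - 3k\big).
  \]
  The last factor is $3$, and (a) follows.

  For (b), the redexes of the mirror image of $\overline{s}$ correspond to the blocks of $\overline{s}$ that start an argument. These are the passive blocks of $s$. So we need $[z^np^k]J_1$ at $q = 1$. In this case
  \[
    h = z(1+h)^3(1+ph), \qquad J_1 = 1 + h - h^2 - ph^3.
  \]
  Now put $m = n-1-k$. Lagrange inversion gives
  \[
    n\,[z^np^k]J_1 = \binom{n}{k}\binom{3n}{m} - \left(2\binom{n}{k} + 3\binom{n}{k-1}\right)\binom{3n}{m-1}.
  \]
  This vanishes if $m < 0$. Otherwise we have
  \[
    2\binom{n}{k} + 3\binom{n}{k-1} = \frac{2n+k+2}{n+1}\binom{n+1}{k}, \qquad
    \binom{3n}{m-1} = \frac{m}{2n+k+2}\binom{3n}{m}.
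  \]
  Hence $n\,[z^np^k]J_1 = \frac{n+1-k-m}{n+1}\binom{n+1}{k}\binom{3n}{m}$, and $n+1-k-m = 2$.
\end{proof}

\begin{coro} \label{coro:clt}
  Let $X_n$ be the number of redexes in a uniformly random 3-connected planar linear $\lambda$-term with $n+2$ variables, where $n \geq 1$. Then
  \[
    \mathbb{E}[X_n] = \frac{(n-1)(n-2)}{8n+2},
  \]
  and $(X_n - n/8)/\sqrt{9n/128}$ converges in distribution to the standard normal law.
\end{coro}
\begin{proof}
  Let $\alpha_k$ be the number in Theorem~\ref{thm:count}(a). For all $k \geq 0$,
  \[
    4(k+1)(n+k+3)\,\alpha_{k+1} = (n-1-2k)(n-2-2k)\,\alpha_k.
  \]
  Summing over $k$ gives $\mathbb{E}[4X_n(n+X_n+2)] = \mathbb{E}[(n-1-2X_n)(n-2-2X_n)]$. The quadratic terms cancel, and we obtain the mean.

  Let $k_0 = \lfloor n/8 \rfloor$. Uniformly for $|j| \leq n^{3/5}$, the recurrence gives
  \[
    \log \frac{\alpha_{k_0+j+1}}{\alpha_{k_0+j}} = -\frac{128\,j}{9n} + O\!\left(\frac{1}{n} + \frac{j^2}{n^2}\right),
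    \quad \text{hence} \quad
    \frac{\alpha_{k_0+j}}{\alpha_{k_0}} = \exp\!\left(-\frac{64\,j^2}{9n} + o(1)\right).
  \]
  The ratio $\alpha_{k+1}/\alpha_k$ decreases in $k$, so the sequence is unimodal. The terms with $|j| > n^{3/5}$ therefore sum to $O\big(n \exp(-n^{1/5})\big)\,\alpha_{k_0}$. The limit law follows.
\end{proof}

\begin{rmk}
  Two known equations are special cases of \eqref{eq:J}. For $(p,q) = (1,0)$, it is Tutte's equation for bipartite planar maps. For $p = 0$, the series $P = J-1$ satisfies
  \[
    P(u) = zu\,(1+P(u))^2 + qzu\,P(u)\,\frac{P(u)-P(1)}{u-1}.
  \]
  This is the equation obtained by Duchi, Guerrini, Rinaldi and Schaeffer \cite{DGRS} for fighting fish, where $z$, $u$ and $q$ mark the size, the fin length and the number of tails, each decreased by one. So 3-connected LR-planar normal terms are equinumerous with fighting fish in this refined sense.
\end{rmk}

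\section{Decomposition along 3-edge cuts and 4-connected terms} \label{sec:four}

Let $s$ be a tight term with list $(x_1, \ldots, x_j)$, and let $o$ be the application $x_0\,s$ in $\overline{s}$. Smoothing out the root of $\Diag(\overline{s})$ gives a 3-edge-connected cubic planar map $D(s)$. We root it on the new edge, directed from $o$ to $\lambda x_1$. This edge serves as the function edge of $o$ and as the parent edge of $\lambda x_1$.

Suppose that $s$ is not a variable. We say that $\overline{s}$ is \tdef{4-connected}, and that $s$ is \tdef{prime}, if any three edges that disconnect $D(s)$ are the three edges at one vertex. This is the usual internal 4-edge-connectivity of cubic graphs.

For any tight $s$, the dual $\Delta(s)$ of $D(s)$ is a rooted simple triangulation. We take the face dual to $o$ as its outer face. The inner faces then correspond to the applications of $s$ and, through their binders in $\overline{s}$, to the variables of $s$. We call these applications and variables the \tdef{sites} of $s$. By duality, $s$ is prime if and only if it is not a variable and every 3-cycle of $\Delta(s)$ bounds a face.

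The next lemma is a special case of the correspondence of \cite{BGJ, Zei}.

\begin{lem} \label{lem:tri}
  The map $\Delta$ is a bijection from tight terms with $n$ applications to rooted simple triangulations with $n+3$ vertices.
\end{lem}
\begin{proof}
  Explore $\Diag(\overline{s})$ depth first from the root, starting with the body edge. At each new vertex, examine the two other edges in counter-clockwise order. The edge of a variable leads from its parent to a vertex already visited, so the search follows the syntactic tree in prefix order. A vertex is an abstraction exactly when its last edge has already been examined from the other end. Thus $\Delta(s)$ determines $s$.

  Both sets have $\frac{2\,(4n+1)!}{(n+1)!\,(3n+2)!}$ elements. For triangulations, this is Tutte's formula \cite{Tut62}. For tight terms, it follows from the bijection $\Phi$ and the formula of Walsh and Lehman \cite{WL} for loopless planar maps with $n$ edges.
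\end{proof}

Tutte \cite{Tut62} counted triangulations without separating triangle by substituting triangulations into faces. Such a substitution can create redexes, so we need to know what it does to terms.

\begin{defn} \label{defn:expand}
  Let $\sigma$ be a site of a tight term $s$, and let $P$ be a tight term with list $(y_1, \ldots, y_k)$ and no variable in common with $s$. The \tdef{expansion} $s[\sigma \leftarrow P]$ is defined as follows.
  \begin{itemize}
  \item If $\sigma$ is a variable $x$, replace $x$ by $P$. If $x$ is bound, also replace $\lambda x$ by $\lambda y_1 \ldots \lambda y_k$.
  \item If $\sigma$ is an application $F\,A$, replace it by $\lambda y_2 \ldots \lambda y_k.\, F\,P'$, where $P'$ is $P$ with its head $y_1$ replaced by $A$.
  \end{itemize}
\end{defn}

A \tdef{filling} of a triangular face is a way to triangulate its inside, possibly with no new vertex, without creating loops or multiple edges.

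\begin{lem} \label{lem:expand}
  The term $s[\sigma \leftarrow P]$ is tight, and $\Delta(s[\sigma \leftarrow P])$ is obtained from $\Delta(s)$ by a filling of the face $\sigma$. Each filling comes from exactly one tight term $P$. This term is prime if and only if the filling has an inner vertex and each of its 3-cycles other than the boundary bounds a face.
\end{lem}
\begin{proof}
  The expansion is a planar term: in the lists of sub-terms, one variable is replaced by a run of consecutive variables, and the new abstractions bind the last ones. In its closure, consider the part of the cubic map that takes the place of the vertex $\sigma$.

  If $\sigma$ is a variable $x$, this part consists of $\lambda y_1, \ldots, \lambda y_k$ and the nodes of $P$. It is $D(P)$ without its vertex $o$. The parent, function and argument edges of $o$ are identified with the body, parent and variable edges of $\lambda x$, respectively.

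  If $\sigma$ is an application, this part is $D(P)$ without its vertex $\lambda y_1$. The parent, body and variable edges of $\lambda y_1$ are identified with the function, parent and argument edges of $\sigma$, respectively.

  In both cases, the deleted vertex is a prescribed end of the root edge of $D(P)$, and its three edges are matched with those of $\sigma$ in reverse cyclic order. Dually, we remove from $\Delta(P)$ the face on a prescribed side of the root edge. We then glue the remaining disk into the face $\sigma$, with the root edge on a prescribed edge of $\sigma$. By Lemma~\ref{lem:tri}, every filling arises exactly once in this way.

  The resulting triangulation is simple, so the closure of the expansion is 3-connected. By Proposition~\ref{prop:chara}, the expansion is tight. The last claim restates the condition on $\Delta(P)$ for $P$ to be prime.
\end{proof}

\begin{coro} \label{coro:prime}
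  The only prime term that is not an abstraction is $y_1\,y_2$.
\end{coro}
\begin{proof}
  This term is prime, as its triangulation is the tetrahedron. Any other tight application $F\,A$ is obtained from it by expanding $y_1$ with $F$ and $y_2$ with $A$, where $F$ or $A$ is not a variable. Its triangulation is a tetrahedron in which some face has received a new vertex. The boundary of that face is a 3-cycle with vertices on both sides.
\end{proof}

By Proposition~\ref{prop:chara}, the series $W$ of Theorem~\ref{thm:four} counts prime terms by applications and redexes. We determine it by inclusion--exclusion.

A \tdef{decorated term} is a tight term $s$ in which some sites are marked, each with a prime term. Expansions at distinct sites commute. We denote by $\widehat{s}$ the result of expanding all marked sites, and give the decorated term the weight
\[
  (-1)^{\#\text{marked sites}}\; z^{\#\text{applications of }\widehat{s}}\; q^{\#\text{redexes of }\widehat{s}}\; u^{\fv(s)}.
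\]
Note that $u$ counts free variables before the expansion. Let $T(u)$ be the total weight of decorated terms. Let $E(u)$ be the total weight of those for which $\widehat{s}$ is not an abstraction. Both lie in $\QQ[q,u][[z]]$. Then
\[
  N(u) = q\,T(u) + (1-q)\,E(u)
\]
is the total weight with an extra factor $q$ when $\widehat{s}$ is an abstraction.

\begin{prop} \label{prop:four}
  We have $T(1) = N(1) = 1$ and, writing $T = T(u)$ and $N = N(u)$,
  \begin{align}
    N &= qT + (1-q)\big((1-z)u + zNT\big), \label{eq:N} \\
    T &= (1-W)u + zuN\,\frac{(T-1) - W(N-1)}{u-1}. \label{eq:T}
  \end{align}
\end{prop}
\begin{proof}
  In a simple triangulation with a fixed outer face, consider the 3-cycles with at least one vertex inside, the outer boundary being allowed. Call such a cycle a \emph{cell} if its inside is minimal for inclusion. Two 3-cycles of a simple plane graph cannot cross, so distinct cells have disjoint insides. Every simple triangulation other than the single triangle has a cell.

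  By Lemmas~\ref{lem:tri} and~\ref{lem:expand}, decorated terms are in bijection with pairs formed by a tight term $\widehat{s}$ and a subset of the cells of $\Delta(\widehat{s})$. The inverse empties the chosen cells and records their fillings. For fixed $\widehat{s}$, the signs of these subsets sum to zero unless $\widehat{s}$ is a variable. Therefore $T(1) = E(1) = 1$, and so $N(1) = 1$.

  We now decompose the underlying term $s$ by Definition~\ref{defn:tight}. A variable, marked or not, contributes $(1-W)u$ to $T$. By Corollary~\ref{coro:prime}, it contributes $(1-z)u$ to $E$.

  Otherwise $s = \lambda^a(F\,A)$, with $F$ and $A$ decorated independently. The sum over $a$ applies to the series of $A$ the linear operator
  \[
    \Theta\colon u^j \longmapsto u + \cdots + u^j, \qquad \text{that is,} \qquad \Theta f = u\,\frac{f(u)-f(1)}{u-1}.
  \]
  If the application $F\,A$ is not marked, it becomes $\widehat{F}\,\widehat{A}$. This is a redex exactly when $\widehat{F}$ is an abstraction. The contribution to $T$ is thus $zN\,\Theta T$. The contribution to $E$ comes from $a = 0$, and is $zNT$.

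  If the application is marked with $P$, it becomes $\lambda y_2 \ldots \lambda y_k.\,\widehat{F}\,P'$, where $P'$ is $P$ with its head replaced by $\widehat{A}$. As $P$ is not a variable, we have $k \geq 2$, and the head of $P$ is the function of an application. Besides the redexes of $\widehat{F}$, $\widehat{A}$ and $P$, there is thus one redex if $\widehat{F}$ is an abstraction, and another one if $\widehat{A}$ is an abstraction. The contribution to $T$ is $-zWN\,\Theta N$, and there is none to $E$.

  In total, $E = (1-z)u + zNT$ and $T = (1-W)u + zN\,\Theta(T - WN)$. With $T(1) = N(1) = 1$, these are \eqref{eq:N} and \eqref{eq:T}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
  We view $G$ as a power series in $z$, $\xi-1$ and $\eta-1$ over $\QQ[q]$. At $z = 0$ it equals $\eta/\xi - \eta + \xi$. This function has a critical point at $(1,1)$, with Hessian determinant $-1$. By the formal implicit function theorem, $G$ has a unique critical point with coordinates in $1 + z\QQ[q][[z]]$. This point is a solution, with non-zero Jacobian, of two rational equations over $\QQ(z,q)$. Its coordinates are therefore algebraic. The same argument applies when $q$ is specialized to $0$.

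  It remains to identify the critical value. Since $T(1) = 1$ and $T = u + O(z)$, the series
  \[
    H(\xi) = \frac{T(1+z\xi) - 1}{z}
  \]
  lies in $\QQ[q,\xi][[z]]$ and equals $\xi + O(z)$. Substitute $u = 1+z\xi$ and $T = 1+z\eta$, with $\eta = H(\xi)$. Solving \eqref{eq:N} for $N$ gives $N = 1+z\nu$, with $\nu$ as in the statement. Equation \eqref{eq:T} can be rewritten as
  \[
    W\big(u - 1 + zN(N-1)\big) = zN(T-1) - \frac{(u-1)(T-u)}{u}.
  \]
  After the substitution, it says that $W = z\,G(\xi,H(\xi))$ identically in $\xi$. As $W$ does not depend on $\xi$, we have
  \[
    (\partial_\xi G)(\xi,H(\xi)) + H'(\xi)\,(\partial_\eta G)(\xi,H(\xi)) = 0.
  \]
  Now $(\partial_\eta G)(\xi,H(\xi)) = 1/\xi - 1 + O(z)$ has a root $\xi_0 \in 1 + z\QQ[q][[z]]$. By the last identity, $\partial_\xi G$ also vanishes at $(\xi_0,H(\xi_0))$. This point is therefore the critical point, and $W = z\,G(\xi_0,H(\xi_0))$.
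\end{proof}

\begin{rmk}
  Expanding the series gives
  \[
    W = z + z^3 + 3z^4 + 12z^5 + (50+2q)\,z^6 + (220+21q)\,z^7 + \cdots.
  \]
  The numbers of 4-connected planar linear normal terms with $3, 4, \ldots, 9$ variables are thus $1, 0, 1, 3, 12, 50, 220$. At $q = 1$ we recover the numbers $1, 0, 1, 3, 12, 52, 241$ of rooted triangulations without separating triangle \cite{Tut62}.
\end{rmk}

\begin{rmk}
  The two conventions of planarity differ sharply at this level. By Corollary~\ref{coro:prime}, in a 4-connected term $\overline{s}$ with at least four variables, the argument $s$ is an abstraction. Its mirror image thus contains a redex. Hence there is only one 4-connected LR-planar normal term, the mirror image of $\lambda x.\lambda y.\lambda z.\,x\,(y\,z)$.
\end{rmk}

\end{document}
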